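\documentclass[a4paper,12pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Ideal codes without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the Ore extensions $A[z;\sigma,\delta]$ of a finite-dimensional algebra in which every ideal code is generated by an idempotent. This happens if and only if $\sigma$ is bijective and the Jacobson radical of $A$ contains no nonzero $\delta$--invariant subspace. In particular, it happens for every automorphism and every skew derivation of a semisimple algebra, with no separability hypothesis. For finite semisimple algebras we also prove that the least degree of an idempotent generator equals the least degree of a polynomial projection matrix onto the code. For the remaining finite algebras covered by the criterion, we bound the difference between these two degrees in terms of $A$ alone.
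\end{abstract}

\section{Introduction}

A cyclic block code whose length is prime to the characteristic is generated by an idempotent, which serves both for encoding and for parity checking. Since the work of Piret \cite{Piret} and Roos \cite{Roos}, cyclic structures on convolutional codes have been described by skew polynomials. In the formulation of L\'opez-Permouth and Szabo \cite{LS}, one takes an Ore extension $R=A[z;\sigma,\delta]$ of a finite algebra $A$ over a field $\F$, and an \emph{ideal code} is a left ideal of $R$ which is a direct summand over $\F[z]$. For semisimple $A$, idempotent generators were obtained in the commutative case and for certain automorphisms of group algebras \cite{GS,EGPS,LS}. It was left open in \cite{LS} whether ideal codes over a non-commutative semisimple algebra are even principal.

G\'omez-Torrecillas, Lobillo and Navarro \cite{GLN} unified these results. They showed that every ideal code is generated by an idempotent when the ring extension $\F[z]\subseteq R$ is separable \cite[Proposition 17]{GLN}. They also showed that this extension is separable whenever $A$ has a separability element fixed by $\sigma$ and annihilated by $\delta$ \cite[Theorem 6]{GLN}. For $\delta=0$, they later gave algorithms that decide separability \cite{GLNmatrix,GLNcomputing}. Separability may fail already for $2\times 2$ matrices over $\F_2$, and it remains the hypothesis that supplies idempotents in their work on duality \cite{GLNdual}. The use of these idempotents for computing free distances is discussed in \cite{GLNfree,GTSH}.

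We remove this hypothesis and find the exact range in which the conclusion holds. Let $A$ be any finite-dimensional algebra over any field, let $J$ be its Jacobson radical, and let $\sigma$ be any algebra endomorphism. We prove that all ideal codes of $R$ are generated by idempotents if and only if
\begin{equation}\label{criterion}
\sigma \text{ is bijective}\qquad\text{and}\qquad \bigcap_{i\geq 0}\delta^{-i}(J)=0 .
\end{equation}
The case $J=0$ answers the question of \cite{LS}. The criterion also admits algebras that are not semisimple, such as some ambient algebras of repeated-root cyclic codes. Its relation with \cite{GLN} is that, for the purpose of splitting ideal codes, a separability element of $\F[z]\subseteq R$ only has to commute with $A$, and not with $z$. Over a finite field, the existence of such an element is necessary as well as sufficient.

Section \ref{sec:splitting} works over a general ring extension $B\subseteq A$, and obtains idempotent generators with no invariance condition on the separability element (Theorem \ref{splitting}). Section \ref{sec:codes} proves the criterion \eqref{criterion} (Theorem \ref{main}) and the necessity just mentioned (Theorem \ref{element}). Section \ref{sec:degree} concerns degrees. An idempotent generator gives a projection matrix onto the code, so its degree is at least the least degree of such a matrix. When $A$ is finite and semisimple, this lower bound is attained for every ideal code (Theorem \ref{degree}). For the other finite algebras satisfying \eqref{criterion}, the largest excess lies between $N-1$ and $2(N-1)$, where $N$ is the largest length of an indecomposable projective $A$--module. We do not determine its exact value when $N>1$.

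We refer to \cite{AF} for modules, blocks and quasi-Frobenius rings, to \cite{MR} for Ore extensions and rings of fractions, and to \cite{HS} for separable extensions.

\section{Splitting over Ore extensions}\label{sec:splitting}

Rings and their homomorphisms are unital, and modules are left modules unless stated otherwise. Our conventions are those of \cite{GLN}. A $\sigma$--derivation satisfies $\delta(ab)=\delta(a)\sigma(b)+a\delta(b)$, and $A[z;\sigma,\delta]=\bigoplus_{i\geq0}z^iA$ has the product determined by
\[
az=z\sigma(a)+\delta(a)\qquad(a\in A).
\]
If $\sigma$ is bijective, the powers of $z$ also form a basis as a left $A$--module. For an $A$--module $V$, we write ${}^\sigma V$ for $V$ with the action $a\cdot v=\sigma(a)v$.

In this section, $B\subseteq A$ is a ring extension with $A$ finitely generated as a left $B$--module, $\sigma$ is an automorphism of $A$ with $\sigma(B)=B$, and $\delta(B)\subseteq B$. Put
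\[
R=A[z;\sigma,\delta],\qquad S=B[z;\sigma_{|B},\delta_{|B}].
\]
Multiplication identifies $S\otimes_BA$ with $R$ as an $S$--$A$--bimodule.

\subsection{Induced and coinduced modules.}

For a $B$--module $Y$, the group $\Hom_B(A,Y)$ is an $A$--module by $(a\lambda)(x)=\lambda(xa)$. In the same way, $\Hom_S(R,-)$ takes values in $R$--modules. When $B$ is a field, the next lemma is close to the semi Frobenius property studied in \cite{GLNS}.

\begin{lemma}\label{coinduced}
For every $B$--module $Y$ there is an isomorphism of $R$--modules
\[
R\otimes_A\Hom_B(A,Y)\cong\Hom_S(R,S\otimes_BY).
\]
\end{lemma}

\begin{proof}
Each $\lambda\in\Hom_B(A,Y)$ extends to the $S$--linear map $\widehat\lambda$ given by $\widehat\lambda(z^ia)=z^i\otimes\lambda(a)$. The assignment $\lambda\mapsto\widehat\lambda$ is $A$--linear, so $r\otimes\lambda\mapsto r\widehat\lambda$ is a homomorphism of $R$--modules. For $a\in A$,
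\begin{equation}\label{leading}
(z^k\widehat\lambda)(a)=\widehat\lambda(az^k)=z^k\otimes\lambda(\sigma^k(a))+\text{terms of lower degree}.
\end{equation}
Since $\sigma$ is onto, the homomorphism is injective.

Let $\phi\in\Hom_S(R,S\otimes_BY)$ be nonzero. It is determined by its values on $A$. These have bounded degree, because $A$ is finitely generated over $B$ and multiplication by elements of $B$ does not raise degrees. Let $k$ be the largest degree that occurs, and let $\theta(a)\in Y$ be the coefficient of $z^k$ in $\phi(a)$. Then $\theta(ba)=\sigma^k(b)\theta(a)$ for $b\in B$, so $\lambda=\theta\sigma^{-k}$ is $B$--linear. By \eqref{leading}, the values of $\phi-z^k\widehat\lambda$ on $A$ have degree less than $k$. Surjectivity follows by induction on $k$.
\end{proof}

\begin{proposition}\label{core}
Let $M$ be an $R$--module. Suppose that, for some $B$--modules $Y$ and $Y'$, it is an $S$--direct summand of $S\otimes_BY$ and an $A$--direct summand of $\Hom_B(A,Y')$. Then every epimorphism of $R$--modules $U\to M$ with an $A$--linear section has an $R$--linear section.
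\end{proposition}

\begin{proof}
We use the standard sequence of $R$--modules (see \cite[Section 7.5]{MR})
\begin{equation}\label{standard}
0\longrightarrow K\xrightarrow{\ \partial\ }R\otimes_AM\xrightarrow{\ \mu\ }M\longrightarrow0,
\end{equation}
where $K=R\otimes_A{}^\sigma M$, $\partial(r\otimes m)=rz\otimes m-r\otimes zm$ and $\mu(r\otimes m)=rm$. It is exact: $\mu\partial=0$, and comparison of leading terms shows that $\partial$ is injective and that its image is a complement of $1\otimes M$.

The sequence splits over $S$. Indeed, if $q:S\otimes_BY\to M$ is a split epimorphism of $S$--modules, then $s\otimes y\mapsto s\otimes q(1\otimes y)$ lifts $q$ through $\mu$, and we may compose this map with a section of $q$. Thus $\partial$ has an $S$--linear retraction $\rho$.

The map $\lambda\mapsto\lambda\sigma$ is an isomorphism of $A$--modules ${}^\sigma\Hom_B(A,Y')\cong\Hom_B(A,{}^\sigma Y')$. By Lemma \ref{coinduced}, there are therefore $R$--linear maps
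\[
K\xrightarrow{\ u\ }\Hom_S(R,S\otimes_B{}^\sigma Y')\xrightarrow{\ v\ }K,\qquad vu=\mathrm{id}_K.
\]
For $x\in R\otimes_AM$, define the $S$--linear map $w(x)$ by $w(x)(r)=u(\rho(rx))(1)$. Then $w$ is $R$--linear and $w\partial=u$. Hence $vw$ is an $R$--linear retraction of $\partial$, and \eqref{standard} splits over $R$.

Finally, let $\gamma:M\to U$ be an $A$--linear section. The composition of an $R$--linear section of $\mu$ with $r\otimes m\mapsto r\gamma(m)$ is the required map.
\end{proof}

\subsection{Separability elements that need not commute with $z$.}

\begin{definition}
An \emph{$A$--separability element} of $S\subseteq R$ is an element $p=\sum_ix_i\otimes y_i$ of $R\otimes_SR$ such that $\sum_ix_iy_i=1$ and $ap=pa$ for all $a\in A$.
\end{definition}

A separability element of $S\subseteq R$ in the sense of \cite{HS} must also satisfy $zp=pz$. The invariance hypotheses of \cite[Theorem 6]{GLN} serve to obtain this last equality. Under the standing assumptions of this section, which always hold in the coding setting of \cite{GLN}, we can do without it.

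\begin{theorem}\label{splitting}
If $S\subseteq R$ has an $A$--separability element, then every left ideal of $R$ which is an $S$--direct summand is generated by an idempotent. In particular, this holds whenever $B\subseteq A$ is separable.
\end{theorem}

\begin{proof}
Let $I$ be such a left ideal, put $M=R/I$, and let $\iota:M\to R$ be an $S$--linear section of the projection $\pi:R\to M$. Then $M$ is an $S$--direct summand of $R=S\otimes_BA$. Let $\sum_i x_i\otimes y_i$ be an $A$--separability element. The map $M\to\Hom_S(R,M)$ sending $m$ to $(r\mapsto rm)$ has the $A$--linear retraction $\phi\mapsto\sum_ix_i\phi(y_i)$. Since $\Hom_S(R,M)\cong\Hom_B(A,M)$ as $A$--modules, $M$ satisfies both hypotheses of Proposition \ref{core}.

The averaging formula of \cite[Corollary 3]{GLN}, namely $m\mapsto\sum_ix_i\iota(y_im)$, gives an $A$--linear section of $\pi$. Hence $\pi$ has an $R$--linear section $\beta$, and $I$ is generated by the idempotent $1-\beta(\pi(1))$.

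For the last assertion, the image in $R\otimes_SR$ of any separability element of $B\subseteq A$ is an $A$--separability element.
\end{proof}

\begin{example}\label{nonseparable}
The extension $S\subseteq R$ in Theorem \ref{splitting} need not be separable (compare \cite{GLNmatrix}). Take $B=\F_2$, $A=\mathcal M_2(\F_2)$, $\delta=0$ and $\sigma(a)=UaU^{-1}$, where $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The element $t=zU$ is central, $z=tU$, and $R=\mathcal M_2(\F_2[t])$. On the module of columns $V=(\F_2[t]/(t^2-1))^2$, the element $z^2$ acts as the identity. On $V/(t-1)V$ the element $z$ acts as $U$, so this quotient is free over $\F_2[z]/(z^2-1)$. Thus $V\to V/(t-1)V$ splits over $S$. It does not split over $\F_2[t]$, hence not over $R$. This cannot happen in a separable extension \cite[Proposition 2.6]{HS}.
\end{example}

\section{When ideal codes are generated by idempotents.}\label{sec:codes}

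From now on, $\F$ is a field and $A$ is an $\F$--algebra of finite dimension $n\geq1$, with Jacobson radical $J$. Let $\sigma$ be an $\F$--algebra endomorphism of $A$, not assumed bijective, and let $\delta$ be an $\F$--linear $\sigma$--derivation. Put $R=A[z;\sigma,\delta]$ and $S=\F[z]$. We denote by $R_j$ the space of polynomials of degree at most $j$, with $R_j=0$ for $j<0$. A basis $v_0,\dots,v_{n-1}$ of $A$ identifies the left $S$--module $R$ with $\F[z]^n$.

\begin{definition}[\cite{LS}]
An \emph{ideal code} is a left ideal $I$ of $R$ which is an $S$--direct summand or, equivalently, such that $R/I$ is torsion-free over $S$.
\end{definition}

For instance, $RJ=\bigoplus_iz^iJ$ is always an ideal code. We begin with a test for a single code, which applies to all group algebras of finite groups, modular or not. Recall that over a quasi-Frobenius algebra the projective modules and the injective modules coincide.

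\begin{proposition}\label{QF}
Suppose that $A$ is quasi-Frobenius and $\sigma$ is bijective. An ideal code is generated by an idempotent if and only if it is projective as an $A$--module.
\end{proposition}

\begin{proof}
Since $R$ is a free $A$--module, the condition is necessary. If the ideal code $I$ is projective over $A$, then it is injective, so $R\to R/I$ splits over $A$. Hence $R/I$ is also projective and injective over $A$, and it is a direct summand of $\Hom_\F(A,R/I)$. As it is free over $S$, Proposition \ref{core} applies with $B=\F$.
\end{proof}

The following is the main result of the paper.

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item Every ideal code of $R$ is generated by an idempotent.
\item $R$ is semiprime.
\item $\sigma$ is bijective, and $J$ contains no nonzero subspace $W$ with $\delta(W)\subseteq W$.
\item $\sigma$ is bijective, and the ideal code $RJ$ is generated by an idempotent.
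\end{enumerate}
When they hold, $A$ is quasi-Frobenius and every $R$--module is projective over $A$.
\end{theorem}

By the Cayley--Hamilton theorem, the condition on $J$ in (iii) says that the linear map
\[
A\longrightarrow(A/J)^n,\qquad a\longmapsto\bigl(a+J,\ \delta(a)+J,\ \dots,\ \delta^{n-1}(a)+J\bigr)
\]
is injective. Thus (i) is decided by computing two ranks over $\F$. Semiprimeness of Ore extensions over general coefficient rings is a classical subject, see \cite{GL,LLM}. We prove directly what we need about it.

\subsection{Necessary conditions.}

Right multiplication by $z$ is an endomorphism of the left $S$--module $R$. Its matrix is $Z(z)=z[\sigma]+[\delta]$, where $[\sigma]$ and $[\delta]$ are the matrices of $\sigma$ and $\delta$ over $\F$. Right multiplication by $f\in S$ has matrix $f(Z(z))$. If we put $f^*=\det f(Z(z))\in S$, the adjugate formula gives
\begin{equation}\label{adjugate}
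f^*R\subseteq Rf .
\end{equation}

\begin{lemma}\label{semiprime}
If every ideal code is generated by an idempotent, then $R$ is semiprime.
\end{lemma}

\begin{proof}
Suppose that $\mathfrak n$ is an ideal with $\mathfrak n^2=0$, and that $0\neq y\in\mathfrak n$. The left annihilator $L$ of $\mathfrak n$ is a two-sided ideal containing $y$. It is an ideal code, because $R$ is torsion-free over $S$. Write $L=Re$ with $e$ idempotent.

For $\lambda$ in an algebraic closure of $\F$, let $\Lambda(\lambda)$ be the set of eigenvalues of $Z(\lambda)$. Then $f^*(\lambda)\neq0$ if and only if $f$ has no root in $\Lambda(\lambda)$. Choose $f\in S$ with $\deg f>\deg y$ and with no root in the finite set $\bigcup_{\lambda\in\Lambda(0)}\Lambda(\lambda)$. Then $f^*$ has no root in $\Lambda(0)$, so $f^*$ and $f^{**}$ are nonzero. Put
\[
v=f(1-e)+y .
\]
We have $Lv=0$ and $v\equiv f$ modulo $L$. By \eqref{adjugate}, right multiplication by $f$ on the finitely generated free $S$--module $R/L$ has torsion cokernel, so it is injective. If $rv\in L$, it follows that $r\in L$, and then $rv=0$. Therefore
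\begin{equation}\label{Lv}
L\cap Rv=0,\qquad f^*R\subseteq L+Rv .
\end{equation}

Let $I$ be the set of all $r\in R$ such that $sr\in Rv$ for some nonzero $s\in S$. This is an $S$--submodule containing $Rv$, and $R/I$ is torsion-free. From \eqref{Lv} we get $I\cap L=0$, and then $f^*I\subseteq I\cap(L+Rv)=Rv$. Hence $f^{**}RI\subseteq Rf^*I\subseteq Rv$, which shows that $I$ is a left ideal. So $I$ is an ideal code, say $I=Rg$ with $g$ idempotent. Now $v(1-g)=0$ and $yg\in L\cap I=0$, whence
\[
y=y(1-g)=-f(1-e)(1-g)\in fR .
\]
This contradicts $\deg f>\deg y$.
\end{proof}

\begin{lemma}\label{bijective}
If $R$ is semiprime, then $\sigma$ is bijective.
\end{lemma}

\begin{proof}
Since $\dim_\F R_j=n(j+1)$, the finitely generated algebra $R$ has Gelfand--Kirillov dimension one. By the theorem of Small, Stafford and Warfield \cite{SSW}, a finitely generated semiprime algebra of Gelfand--Kirillov dimension one is a finite module over its centre. The Artin--Tate lemma and Noether normalization then give a central polynomial subalgebra $\F[t]$ over which $R$ is a finite module. The $\F[t]$--torsion of $R$ is a finite-dimensional left ideal, hence zero. So $R$ is free over $\F[t]$.

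The finite-dimensional $\F(t)$--algebra $\F(t)\otimes_{\F[t]}R$ is semiprime, hence semisimple, hence symmetric. Left and right multiplication by $z$ are transposes of each other with respect to a symmetrizing form, so they have the same determinant in $\F[t]$. The cokernel of a square polynomial matrix has dimension equal to the degree of its determinant, and is infinite-dimensional when the determinant is zero. Therefore $\dim_\F R/Rz=\dim_\F R/zR=n$. The same fact, applied over $S$, shows that $\det Z(z)$ has degree $n$. Its coefficient of $z^n$ is $\det[\sigma]$.
\end{proof}

\subsection{The ring of fractions.}

\begin{lemma}\label{fractions}
Suppose that $\sigma$ is bijective.
\begin{enumerate}[(a)]
\item The nonzero elements of $S$ form a left and right Ore set of regular elements of $R$. The corresponding ring of fractions $Q$ is Artinian, and it is free both as a left and as a right $A$--module.
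\item $R$ is a direct summand of $Q$ as an $A$--bimodule.
\item If $T$ is a simple $A$--module, then $Q\otimes_AT$ is a simple $Q$--module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $R=\bigoplus_iSv_i=\bigoplus_iv_iS$, so every nonzero $f\in S$ is regular. In particular $f^*\neq0$, and \eqref{adjugate} gives the left Ore condition. The right one follows by symmetry. Thus $Q=\bigoplus_i\F(z)v_i=\bigoplus_iv_i\F(z)$, which proves (a).

(b) Extend the degree to $Q$ by $\deg(\sum_if_iv_i)=\max_i\deg f_i$ for $f_i\in\F(z)$, and let $Q_-$ be the space of elements of negative degree, including zero. Then $Q=R\oplus Q_-$ and $Q_-A\subseteq Q_-$. For nonzero $f\in S$ we have $\deg(qf)=\deg q+\deg f$. This is clear for $q\in R$, as $\sigma$ is injective, and follows in general by clearing a denominator on the left. Hence, for $a\in A$ and $g\in S$ with $\deg g<\deg f$,
\[
\deg(agf^{-1})=\deg(ag)-\deg f<0 .
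\]
The elements $gf^{-1}v_i$ span $Q_-$, so $AQ_-\subseteq Q_-$.

(c) We have $Q\otimes_AT=\F(z)\otimes_\F T$, which contains $P=R\otimes_AT=S\otimes_\F T$. A nonzero $Q$--submodule $X$ contains a nonzero $w\in P$, say with leading term $z^k\otimes t$. The term of degree $j+k$ of $z^jaw$ is $z^{j+k}\otimes\sigma^k(a)t$, and $\sigma^k(A)t=T$. So $X\cap P$ has finite codimension in $P$, and it spans $Q\otimes_AT$ over $\F(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{semiprime} and \ref{bijective}, (i) implies (ii), and each of the four conditions forces $\sigma$ to be bijective. We assume this from now on, so that (i) also implies (iv). It is enough to show that each of (ii), (iii) and (iv) makes $Q$ semisimple, and that the semisimplicity of $Q$ gives (i), (iii) and the last assertion. Put $\mathfrak n=R\cap\rad Q$. This is a nilpotent ideal of $R$, and it is zero only if $\rad Q=0$. In particular, (ii) makes $Q$ semisimple.

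Assume (iii). The $Q$--module $Q/QJ=Q\otimes_AA/J$ is semisimple by Lemma \ref{fractions}(c). Hence $\rad Q\subseteq QJ$ and $\mathfrak n\subseteq R\cap QJ=RJ$. The constant terms of the elements of $\mathfrak n$ thus form a subspace $W$ of $J$. If $r$ has constant term $a$, then $rz$ has constant term $\delta(a)$. So $\delta(W)\subseteq W$, and $W=0$. This means that $\mathfrak n\subseteq zR$. Since $z$ is a unit of $Q$, we get $\mathfrak n\subseteq z\mathfrak n$, and so $\mathfrak n=0$.

Assume (iv). Then $Q\otimes_AA/J$ is a projective $Q$--module, so $Q\otimes_AT$ is simple and projective for every simple $A$--module $T$. Applying the exact functor $Q\otimes_A-$ to a composition series of $A$, we obtain a composition series of $Q$ with projective factors. Hence $Q$ is semisimple.

Conversely, suppose that $Q$ is semisimple. Every $Q$--module is projective and injective over $Q$. It is then projective over $A$, because $Q$ is a free left $A$--module, and injective over $A$, because $Q$ is a flat right $A$--module. An $R$--module $M$ is an $A$--direct summand of $R\otimes_AM$, which in turn is an $A$--direct summand of $Q\otimes_AM$ by Lemma \ref{fractions}(b). Thus $M$ is projective and injective over $A$. Taking $M=R$, we see that $A$ is self-injective, that is, quasi-Frobenius. Proposition \ref{QF} now gives (i).

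It remains to deduce (iii). Identify the right $R$--module $R/zR$ with $A$, so that $z$ acts as $\delta$. A $\delta$--invariant subspace $W\subseteq J$ generates the right $R$--submodule $WA\subseteq J$. The linear dual of $WA$ is a left $R$--module, hence projective over $A$. Therefore $WA$ is an injective right $A$--module, and it is generated by an idempotent of $A$. This idempotent lies in $J$, so $W=0$.
\end{proof}

\begin{corollary}\label{semisimple}
Let $\sigma$ be bijective. If $A$ is semisimple, then every ideal code of $A[z;\sigma,\delta]$ is generated by an idempotent. The converse holds when $\delta(J)\subseteq J$, in particular when $\delta=0$.
\end{corollary}

\begin{remark}
Corollary \ref{semisimple} removes the conditions $\sigma(\mathcal G)=\mathcal G$ and $\delta(\mathcal G)=0$ from the result on group convolutional codes in \cite[Proposition 3.6]{LS} and \cite[Proposition 19]{GLN}. It also contains \cite[Theorem 3.5]{LS}, whose proof has a gap for $\delta\neq0$ according to \cite[Remark 20]{GLN}. Its first assertion can alternatively be derived from the classical theory of hereditary Noetherian rings \cite[Chapters 5 and 7]{MR}. The quasi-Frobenius property in Theorem \ref{main} has a known counterpart for Artinian $H$--semiprime algebras over a Hopf algebra $H$, due to Skryabin and Van Oystaeyen \cite{SVO}.
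\end{remark}

\begin{example}
Let $\F$ have characteristic $\ell>0$, and let $n=\ell m$ with $m$ prime to $\ell$. Take $A=\F[x]/(x^n-1)$, $\sigma=\mathrm{id}$ and $\delta=d/dx$. Here $J=(x^m-1)\neq0$. A polynomial representing a nonzero element of $J$ vanishes at some $m$th root of unity with multiplicity $k$, where $1\leq k<\ell$. Its $k$th derivative does not vanish there, so it is not in $J$. Thus (iii) holds, and all these repeated-root cyclic convolutional codes are generated by idempotents. For $n=2$, the code $RJ$ is generated by the idempotent $z(x+1)$.
\end{example}

\begin{example}
In (iii) it is not enough to test ideals invariant under $\sigma$ and $\delta$. Let $\tau$ be the cyclic shift of the algebra $\F^3$, and let $A$ be generated by $\F^3$ and $x$, with $x^3=0$ and $cx=x\tau(c)$ for $c\in\F^3$. Put $\lambda=(0,1,-1)$ and
\[
\sigma(c)=\tau^{-1}(c),\qquad\sigma(x)=x,\qquad\delta(c)=0,\qquad\delta(x)=\lambda .
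\]
These formulas respect the relations, since $\lambda+\tau(\lambda)+\tau^2(\lambda)=0$. The only proper nonzero $\sigma$--invariant ideals are $J=xA$ and $x^2A$. Neither is $\delta$--invariant, because $\delta(x)=\lambda$ and $\delta(x^2)=-x\tau^2(\lambda)$. However, $\delta$ annihilates the nonzero element $(1,0,0)x$ of $J$. Hence $RJ$ has no idempotent generator.
\end{example}

\subsection{Existence of $A$--separability elements.}

We now prove a converse to Theorem \ref{splitting}, with control of the degree. Let $N$ be the largest composition length of an indecomposable projective $A$--module. Thus $N\leq n$, and $N=1$ exactly when $A$ is semisimple. For a simple $A$--module $T$, let $N_T$ be the length of its injective hull. If $A$ is quasi-Frobenius, then $N=\max_TN_T$.

\begin{lemma}\label{hull}
Under the conditions of Theorem \ref{main}, the $A$--module $R_{N_T-1}\otimes_AT$ is an injective hull of the simple module $T$.
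\end{lemma}

\begin{proof}
Put $P=R\otimes_AT$ and $P_k=R_k\otimes_AT$. Then $P_0=T$, and $P_k/P_{k-1}\cong{}^{\sigma^k}T$ is simple. Essential extensions of $T$ have length at most $N_T$, so there is a least $k\geq1$ such that $T$ is not essential in $P_k$. Choose a simple submodule $T'\neq T$ of $P_k$. It is not contained in $P_{k-1}$, so $P_k=P_{k-1}\oplus T'$. Since $RT'=\sum_jz^jT'$, comparison of leading terms gives $P=P_{k-1}\oplus RT'$. By Theorem \ref{main}, $P$ is injective over $A$. Hence $P_{k-1}$ is an injective essential extension of $T$, and its length $k$ equals $N_T$.
\end{proof}

\begin{theorem}\label{element}
Let $\F$ be perfect and $\sigma$ bijective. Every ideal code of $R$ is generated by an idempotent if and only if $\F[z]\subseteq R$ has an $A$--separability element. In that case, one such element is the image of a tensor $\sum_ia_i\otimes r_i\in A\otimes_\F R_{N-1}$ satisfying
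\begin{equation}\label{casimir}
\sum_ia_ir_i=1,\qquad\sum_iaa_i\otimes r_i=\sum_ia_i\otimes r_ia\quad(a\in A).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{splitting}, we only have to construct this tensor under the conditions of Theorem \ref{main}. Twisting by $\sigma$ preserves injective hulls and lengths, so it preserves $N_T$. By Lemma \ref{hull}, all composition factors of the injective hull of $T$ are twists of $T$ by powers of $\sigma$. Therefore $N_T$ is constant on each block of $A$. Let $\varepsilon_k$ be the sum of the block idempotents for which its value is $k$. Then $\sigma(\varepsilon_k)=\varepsilon_k$, and $\delta(\varepsilon_k)=\delta(\varepsilon_k^2)=2\varepsilon_k\delta(\varepsilon_k)$ forces $\delta(\varepsilon_k)=0$. So $\varepsilon_k$ is central in $R$. Consider the $A$--bimodule
\[
X=\bigoplus_{k=1}^NR_{k-1}\varepsilon_k,\qquad1\in X\subseteq R_{N-1}.
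\]
It is projective as a right module. By Lemma \ref{hull}, the left module $X\otimes_AT$ is injective, hence projective, for every simple $T$.

It follows that $X$ is a projective bimodule. This criterion is due to Auslander and Reiten \cite{AR}, and we recall the argument. Put $\overline A=A/J$. A projective bimodule resolution of $X$ splits as a complex of right modules, so tensoring it with $\overline A$ gives a projective resolution of $X\otimes_A\overline A$. By adjunction,
\[
\Ext^1_{A\otimes A^{\mathrm{op}}}\bigl(X,\Hom_\F(\overline A,\overline A)\bigr)\cong\Ext^1_A(X\otimes_A\overline A,\overline A)=0 .
\]
As $\F$ is perfect, $\overline A\otimes_\F\overline A^{\mathrm{op}}$ is semisimple. Its faithful module $\Hom_\F(\overline A,\overline A)$ therefore has every simple $A\otimes_\F A^{\mathrm{op}}$--module as a direct summand. So $\Ext^1(X,-)$ vanishes on simple modules, and $X$ is projective.

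The multiplication $A\otimes_\F X\to X$ thus has a bimodule section. Its value at $1$ satisfies \eqref{casimir}.
\end{proof}

\section{Idempotent generators of least degree.}\label{sec:degree}

Throughout this section, $\F$ is perfect, for example finite, and the conditions of Theorem \ref{main} hold. For an ideal code $I$, let $d_S(I)$ be the least $d\geq0$ such that some $S$--linear projection of $R$ onto $I$ maps $A$ into $R_d$. In coordinates, this is the least degree of an idempotent matrix over $\F[z]$ whose rows span the code, so it does not depend on the algebra structure. Let $d_R(I)$ be the least $d\geq 0$ such that $R_d$ contains an idempotent generator of $I$.

\begin{theorem}\label{degree}
For every ideal code $I$,
\[
d_S(I)\leq d_R(I)\leq d_S(I)+2(N-1).
\]
Moreover, $d_S(RJ)=0$ and $d_R(RJ)=N-1$. Consequently, $d_R(I)=d_S(I)$ for all ideal codes if and only if $A$ is semisimple.
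\end{theorem}

\begin{proof}
Right multiplication by an idempotent generator is an $S$--linear projection onto $I$, which gives the first inequality. For the second, put $d=d_S(I)$, $\nu=N-1$ and $D=d+2\nu$. Let $\pi:R\to M=R/I$ be the canonical map. A projection $\Pi$ of degree at most $d$ gives the $S$--linear section $\iota(\pi(r))=r-\Pi(r)$, and $\iota(\pi(R_j))\subseteq R_{j+d}$.

\emph{Step 1: a filtration of $M$.} For $j\in\mathbb Z$, define
\[
M_j=\{m\in M:\ z^km\in\pi(R_{j+k})\text{ for all large }k\}.
\]
These subspaces increase with $j$, and $M_j\supseteq\pi(R_j)$. Also,
\begin{equation}\label{saturated}
zm\in M_{j+1}\iff m\in M_j .
\end{equation}
If $m\in M_j$ and $k$ is large, then $m,zm,\dots,z^km$ all lie in $\pi(R_{j+k})$. Since $z^kA\subseteq\sum_{i\leq k}Az^i$, it follows that $M_j$ is an $A$--submodule. From $z^k\iota(m)=\iota(z^km)$ we get $\iota(M_j)\subseteq R_{j+d}$. In particular, $M_j=0$ for $j<-d$.

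\emph{Step 2: an $A$--linear section.} Take $\sum_ia_i\otimes r_i$ as in Theorem \ref{element}, and put
\[
\gamma(m)=\sum_ia_i\iota(r_im),\qquad\eta(m)=z\gamma(m)-\gamma(zm).
\]
By \eqref{casimir}, $\gamma$ is an $A$--linear section of $\pi$, and $\gamma(M_j)\subseteq R_{j+d+\nu}$. Writing $I_j=I\cap R_j$, we have $\eta(M_j)\subseteq I_{j+d+\nu+1}$. The commutation rule gives $a\eta(m)=\eta(\sigma(a)m)$ for $a\in A$.

Consider the free $R$--module $G=R\otimes_\F I$, the multiplication $\mu:G\to I$, and the $A$--submodules $G_j=\sum_kR_{j-k}\otimes I_k$. Then $zG_j\subseteq G_{j+1}$ and $\mu(G_j)\subseteq I_j$. Choose an $\F$--basis $\{b\}$ of $I$ containing a basis of each $I_k$. We have $G_j=\bigoplus_bR_{j-\deg b}\otimes b$, so $G_j$ is a free, hence injective, $A$--module. The map $\widetilde\eta(m)=\sum_ia_i\otimes r_i\eta(m)$ satisfies
\[
\mu\widetilde\eta=\eta,\qquad\widetilde\eta(M_j)\subseteq G_{j+D+1},\qquad a\widetilde\eta(m)=\widetilde\eta(\sigma(a)m).
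\]

\emph{Step 3: correction of $\gamma$.} We construct an $A$--linear map $\psi:M\to G$ with $\psi(M_j)\subseteq G_{j+D}$ for all $j$, and
\begin{equation}\label{psi}
\psi(zm)=z\psi(m)+\widetilde\eta(m).
\end{equation}
Start with $M_{-d-1}=0$. Suppose that $\psi$ has been defined on $M_j$, with \eqref{psi} valid for $m\in M_{j-1}$. For $m,m'\in M_j$, set
\[
\psi(m'+zm)=\psi(m')+z\psi(m)+\widetilde\eta(m).
\]
If $m'+zm=0$, then $m\in M_{j-1}$ by \eqref{saturated}, and the right side vanishes. So this formula extends $\psi$ to the $A$--submodule $M_j+zM_j$ of $M_{j+1}$, with values in $G_{j+1+D}$. The extension is $A$--linear, because
\[
\psi(azm)=\psi\bigl(\delta(a)m+z\sigma(a)m\bigr)=\delta(a)\psi(m)+z\sigma(a)\psi(m)+a\widetilde\eta(m)=a\psi(zm).
\]
As $G_{j+1+D}$ is injective, $\psi$ extends further to $M_{j+1}$. This completes the induction.

Now $\beta=\gamma+\mu\psi$ is an $A$--linear section of $\pi$, and \eqref{psi} gives $\beta(zm)=z\beta(m)$. Thus $\beta$ is $R$--linear. Since $\pi(1)\in M_0$, the idempotent generator $1-\beta(\pi(1))$ of $I$ lies in $R_D$.

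\emph{Step 4: the code $RJ$.} A linear projection of $A$ onto $J$ shows that $d_S(RJ)=0$. For this code, the element $f=\gamma(\pi(1))\in R_{N-1}$ satisfies $Jf=0$ and $1-f\in RJ$. So $1-f$ is an idempotent generator, and $d_R(RJ)\leq N-1$.

Conversely, let $e$ be any idempotent generator of $RJ$, and write $1-e=\sum_is_iz^i$ with $s_i\in A$. From $J(1-e)=0$ we get $Js_i=0$. The left and right socles of a quasi-Frobenius algebra coincide, so $s_iJ=0$. Choose a simple module $T$ with $N_T=N$, and $0\neq t\in T$. Since $e\in RJ$, in $R\otimes_AT$ we have
\begin{equation}\label{socle}
0\neq1\otimes t=(1-e)\otimes t=\sum_is_i(z^i\otimes t).
\end{equation}
By Lemma \ref{hull}, $E=R_{N-1}\otimes_AT$ is an indecomposable projective $A$--module. Its proper submodule $R_{N-2}\otimes_AT$ is therefore contained in $JE$. Hence the terms with $i<N-1$ in \eqref{socle} vanish, and $s_i\neq0$ for some $i\geq N-1$.
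\end{proof}

The number $d_S(I)$ is bounded by the usual parameters of the code. Recall that the \emph{memory} of a convolutional code is the largest row degree of a minimal basic generator matrix \cite{Forney}.

\begin{corollary}\label{memory}
Let $I\neq0,R$ be an ideal code of memory $\kappa$, whose dual in $\F[z]^n$ has memory $\kappa^\perp$. Then
\[
d_R(I)\leq\max\{0,\kappa+\kappa^\perp-1\}+2(N-1).
\]
\end{corollary}

\begin{proof}
Take minimal basic generator matrices of the code and of its dual, with row degrees $\kappa_i$ and $\kappa_j^\perp$. After their rows are homogenized, they have full rank at every point of the projective line \cite{Forney}. They thus define an exact sequence of vector bundles
\[
0\longrightarrow\mathcal C=\bigoplus_i\mathcal O(-\kappa_i)\longrightarrow\mathcal O^n\longrightarrow\mathcal M=\bigoplus_j\mathcal O(\kappa_j^\perp)\longrightarrow0 .
\]
For $d=\max\{0,\kappa+\kappa^\perp-1\}$ we have $\Ext^1(\mathcal M,\mathcal C(d\cdot\infty))=\bigoplus_{i,j}H^1(\mathcal O(d-\kappa_i-\kappa_j^\perp))=0$. So the inclusion $\mathcal C\to\mathcal C(d\cdot\infty)$ extends to $\mathcal O^n$. On the affine line, this extension is a projection onto the code with entries of degree at most $d$. Thus $d_S(I)\leq d$, and Theorem \ref{degree} applies.
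\end{proof}

Let $g_0,\dots,g_{t-1}$ generate the ideal code $I$ as a left ideal, and let $\mathfrak v:R\to\F[z]^n$ be the coordinate map. The Smith form computation of \cite[Section 4]{GLN} provides a matrix $H$ such that $I=\{r:\mathfrak v(r)H=0\}$. An element $e\in I$ is an idempotent generator exactly when $g_je=g_j$ for all $j$. All these conditions are linear equations over $\F$ in the coefficients of $e$. The following algorithm is therefore correct. It uses no separability element, and it stops within the bound of Corollary \ref{memory}.

\begin{algorithm}[H]
\caption{An idempotent generator of least degree}
\begin{algorithmic}[1]
\REQUIRE Generators $g_0,\dots,g_{t-1}$ of an ideal code $I\neq0,R$.
\ENSURE An idempotent $e$ of degree $d_R(I)$ such that $I=Re$.
\STATE Compute a parity check matrix $H$ of $I$
\FOR{$d=0,1,2,\dots$}
\IF{the system $\mathfrak v(e)H=0$, $g_je=g_j$ $(0\leq j<t)$ has a solution $e\in R_d$}
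\RETURN $e$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{example}
Consider the code of \cite[Example 24]{GLN}. There $\F=\F_4=\F_2(\alpha)$ and $A=\F[x]/(x^5-1)$, with primitive idempotents
\[
\varepsilon_0=x^4+x^3+x^2+x+1,\qquad\varepsilon_2=\alpha^2x^4+\alpha x^3+\alpha x^2+\alpha^2x,\qquad\varepsilon_1=1+\varepsilon_0+\varepsilon_2 .
\]
The automorphism $\sigma$ fixes $\varepsilon_0$ and exchanges $\varepsilon_1$ and $\varepsilon_2$, and $\delta=0$. The code is $I=Rg$, where
\[
g=z^2\varepsilon_2+z(\varepsilon_1+\varepsilon_2)+\varepsilon_0+\varepsilon_1 ,
\]
and the idempotent generator computed in \cite{GLN} has degree $3$. The element $e=z\varepsilon_2+\varepsilon_0+\varepsilon_1$ is idempotent, and $g=(1+z\varepsilon_1)e$. The factor $1+z\varepsilon_1$ is a unit, since $(z\varepsilon_1)^2=0$. Hence $I=Re$. As $I$ is not a block code, $d_R(I)=d_S(I)=1$.
\end{example}

\begin{thebibliography}{99}

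\bibitem{AF} F. W. Anderson and K. R. Fuller, \emph{Rings and Categories of Modules}, 2nd ed., Springer, 1992.

\bibitem{AR} M. Auslander and I. Reiten, On a theorem of E. Green on the dual of the transpose, in \emph{Representations of Finite Dimensional Algebras}, CMS Conf. Proc. 11, 1991, 53--65.

\bibitem{EGPS} S. Estrada, J. R. Garc\'ia-Rozas, J. Peralta and E. S\'anchez-Garc\'ia, Group convolutional codes, \emph{Adv. Math. Commun.} 2 (2008), 83--94.

\bibitem{Forney} G. D. Forney, Jr., Minimal bases of rational vector spaces, with applications to multivariable linear systems, \emph{SIAM J. Control} 13 (1975), 493--520.

\bibitem{GS} H. Gluesing-Luerssen and W. Schmale, On cyclic convolutional codes, \emph{Acta Appl. Math.} 82 (2004), 183--237.

\bibitem{GLN} J. G\'omez-Torrecillas, F. J. Lobillo and G. Navarro, Ideal codes over separable ring extensions, \emph{IEEE Trans. Inform. Theory} 63 (2017). Numbered references are to arXiv:1408.1546.

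\bibitem{GLNmatrix} J. G\'omez-Torrecillas, F. J. Lobillo and G. Navarro, Convolutional codes with a matrix-algebra word-ambient, \emph{Adv. Math. Commun.} 10 (2016), 29--43.

\bibitem{GLNcomputing} J. G\'omez-Torrecillas, F. J. Lobillo and G. Navarro, Computing separability elements for the sentence-ambient algebra of split ideal codes, \emph{J. Symbolic Comput.} 83 (2017), 211--227.

\bibitem{GLNfree} J. G\'omez-Torrecillas, F. J. Lobillo and G. Navarro, Computing free distances of idempotent convolutional codes, in \emph{Proc. ISSAC 2018}, ACM, 2018.

\bibitem{GLNdual} J. G\'omez-Torrecillas, F. J. Lobillo and G. Navarro, Dual skew codes from annihilators: Transpose Hamming ring extensions, arXiv:1803.00239.

\bibitem{GLNS} J. G\'omez-Torrecillas, F. J. Lobillo, G. Navarro and J. P. S\'anchez-Hern\'andez, Biseparable extensions are not necessarily Frobenius, arXiv:1909.09426.

\bibitem{GTSH} J. G\'omez-Torrecillas and J. P. S\'anchez-Hern\'andez, Skew Laurent series and general cyclic convolutional codes, arXiv:2507.05022.

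\bibitem{GL} K. R. Goodearl and E. S. Letzter, Prime ideals in skew and $q$-skew polynomial rings, \emph{Mem. Amer. Math. Soc.} 109 (1994), no. 521.

\bibitem{HS} K. Hirata and K. Sugano, On semisimple extensions and separable extensions over non commutative rings, \emph{J. Math. Soc. Japan} 18 (1966), 360--373.

\bibitem{LLM} T. Y. Lam, A. Leroy and J. Matczuk, Primeness, semiprimeness and prime radical of Ore extensions, \emph{Comm. Algebra} 25 (1997), 2459--2506.

\bibitem{LS} S. R. L\'opez-Permouth and S. Szabo, Convolutional codes with additional algebraic structure, \emph{J. Pure Appl. Algebra} 217 (2013), 958--972.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised ed., Amer. Math. Soc., 2001.

\bibitem{Piret} P. Piret, Structure and constructions of cyclic convolutional codes, \emph{IEEE Trans. Inform. Theory} 22 (1976), 147--155.

\bibitem{Roos} C. Roos, On the structure of convolutional and cyclic convolutional codes, \emph{IEEE Trans. Inform. Theory} 25 (1979), 676--683.

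\bibitem{SVO} S. Skryabin and F. Van Oystaeyen, The Goldie theorem for $H$-module algebras, \emph{J. Algebra} 305 (2006), 292--320.

\bibitem{SSW} L. W. Small, J. T. Stafford and R. B. Warfield, Jr., Affine algebras of Gelfand--Kirillov dimension one are PI, \emph{Math. Proc. Cambridge Philos. Soc.} 97 (1985), 407--414.

\end{thebibliography}

\end{document}
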